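\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\bL{\mathbb L}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cY{\mathcal Y}
\def\ga{\mathfrak a}
\def\gc{\mathfrak c}
\def\fg{\mathfrak g}
\def\gm{\mathfrak m}
\def\gn{\mathfrak n}
\def\gr{\mathfrak r}
\def\fsl{\mathfrak{sl}}
\def\fgl{\mathfrak{gl}}
\def\sH{\mathsf H}
\def\KL{\mathrm{KL}}
\def\T{^{\top}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Com}{Com}

\begin{document}
\pagestyle{plain}

\title{Cosets of exceptional $\cW$-algebras and principal $\cW$-algebras of type $A$}
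\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exceptional $\cW$-algebras of type $A$ are the rational vertex algebras $\cW_k(\fsl_n,f)$, where $k=-n+p/q$ is admissible and $f$ has Jordan type $[q^m,s]$. We prove that each of them is a conformal extension of the tensor product of a lattice vertex algebra and principal rational $\cW$-algebras of type $A$, as conjectured by Creutzig, Fasquel, Linshaw and Nakatsuka. We also determine the lattice and the complete branching rules. The case $[2,1]$ is the theorem of Arakawa, Creutzig and Linshaw on Bershadsky-Polyakov algebras. Along the way we give a necessary and sufficient condition, valid for every simple Lie algebra and every level, for the reductions attached to two commuting $\fsl_2$-triples to compose to a single reduction.
\end{abstract}

\maketitle

\section{Introduction}

Quantum Hamiltonian reduction is one of the main sources of rational, $C_2$-cofinite vertex algebras. Let $k=-n+p/q$ be an admissible level for $\fsl_n$, so that $p\geq n$ and $q$ are coprime positive integers. Write $n=mq+s$ with $1\leq s\leq q$, and let $f$ be a nilpotent element of Jordan type $[q^m,s]$. The simple algebra $\cW=\cW_k(\fsl_n,f)$ is called {\it exceptional}. It is $C_2$-cofinite \cite{ArII} and rational \cite{AvE}. When $m=0$ it is a principal minimal model, which we denote by $\cV_n(p,q)$.

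Arakawa, Creutzig and Linshaw \cite{ACLI} studied the Bershadsky-Polyakov case $n=3$, $q=2$, $p=2\ell+3$. They proved that the Heisenberg coset of $\cW$ is $\cV_{2\ell}(2\ell+3,2\ell+1)$, and that its commutant is the lattice vertex algebra of $\sqrt{6\ell}\,\Z$. They also suggested that principal $\cW$-algebras might serve as building blocks for other rational $\cW$-algebras. Their theorem was extended to the subregular type $[n-1,1]$ in \cite{CLI,CLII}. Creutzig, Fasquel, Linshaw and Nakatsuka then conjectured that every exceptional $\cW$-algebra of type $A$ is a conformal extension of a specific product of minimal models and Heisenberg algebras \cite[Conjecture C]{CFLN}. They established the corresponding embedding for hook-type nilpotents, and verified the conjecture for $[2,2]$, $[3,2]$ and $[2,2,1]$.

We prove this conjecture and determine the extension as a module. Put
$$r=p-n,\qquad p_i=p-iq,\qquad n_i=n-iq.$$
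Let $P_r^N$ be the set of dominant integral weights of $\fsl_r$ of level at most $N$, and let $Q_r$ be the root lattice. The simple $\cV_r(p,p')$-modules are denoted by $\bL(\nu,\alpha)$, with $\nu\in P_r^{p-r}$ and $\alpha\in P_r^{p'-r}$, and we set $\cV_1(p,p')=\C$.

\begin{thm}\label{thm:main}
Suppose that $q\geq 2$ and $r,m\geq1$. Let $\cH\subset\cW$ be the rank $m$ Heisenberg algebra generated by a Cartan subalgebra of the weight one space, and let $\cC=\Com(\cH,\cW)$.
\begin{enumerate}
\item $\cC$ is a conformal extension of
$$\cT=\cV_r(p_0,p_1)\otimes\cV_r(p_1,p_2)\otimes\cdots\otimes\cV_r(p_{m-1},p_m)\otimes\cV_s(p_m,q).$$
\item As a $\cT$-module,
$$\cC\cong\bigoplus_{\alpha_i\in P_r^{n_i}\cap Q_r}\bL(0,\alpha_1)\otimes\bL(\alpha_1,\alpha_2)\otimes\cdots\otimes\bL(\alpha_{m-1},\alpha_m)\otimes\bL(\alpha_m^\dagger,0),$$
where $\alpha_m^\dagger\in P_s^r$ is the level-rank transpose of $\alpha_m$, defined in Section \ref{sect:character}.
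\item $\Com(\cC,\cW)=\Com(\cT,\cW)$ is the lattice vertex algebra $V_L$, where
$$L=\Big\{a\in\Z^m\ \Big|\ s'\text{ divides }\sum_i a_i\Big\},\qquad (a|a)=r\sum_i a_i^2+\frac{rq}{s}\Big(\sum_i a_i\Big)^2.$$
Here $s'=s$ if $s<q$, and $s'=1$ if $s=q$.
\end{enumerate}
\end{thm}

For $m=s=1$ the sum has one term and $L=\sqrt{rn}\,\Z$, which is the result of \cite{ACLI,CLII}. Theorem \ref{thm:full} gives the decomposition of $\cW$ itself, and of the reduction of every simple ordinary $L_k(\fsl_n)$-module. The degenerate cases $q=1$ and $r=0$ are discussed in Remark \ref{rem:degenerate}.

The obstacle to the conjecture has been {\it reduction by stages}: one needs to perform the reduction $H_f$ one Jordan block at a time, at a nongeneric level, and on modules. This is \cite[Conjecture A]{CFLN}, and a more general form is conjectured in \cite[Section 1.4]{GJ}. Genra and Juillard \cite{GJ} prove reduction by stages for universal $\cW$-algebras under compatibility conditions on the gradings, which fail in general in this situation. Results at generic level appear in \cite{BN,FN}. In Section \ref{sect:stages} we prove the following criterion, which implies both conjectures. Here $V_a$ is the irreducible $\fsl_2$-module of dimension $a$.

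\begin{thm}\label{thm:stages}
Let $\fg$ be a simple Lie algebra, let $k\in\C$, and let $\{e_i,h_i,f_i\}$, $i=1,2$, be commuting $\fsl_2$-triples in $\fg$. Suppose that
\begin{equation}\label{eq:star}
\text{every summand $V_a\otimes V_b$ of $\fg$ has $a=1$ or $a\geq b$.}
\end{equation}
Then $H_{f_2}\circ H_{f_1}$ and $H_{f_1+f_2}$ are naturally isomorphic on the Kazhdan-Lusztig category. In particular,
$$H_{f_2}(\cW^k(\fg,f_1))\cong\cW^k(\fg,f_1+f_2)$$
as graded vertex algebras. If \eqref{eq:star} fails, there is no such graded isomorphism.
\end{thm}

The proof adapts the root exchange and the deformation of gradings used for Whittaker models of $p$-adic groups by Gomez, Gourevitch and Sahi \cite{GGS}. We realize each exchange by an automorphism of the BRST complex; a related automorphism appears in \cite{ACF}.

After recalling the minimal models in Section \ref{sect:typeA}, we derive a character identity from level-rank duality in Section \ref{sect:character}. In Section \ref{sect:hook} we turn it into a branching rule for the hook-type reduction of every simple ordinary module. The vacuum module is treated in \cite[Section 6]{CFLN}, and the conformal embedding proved there is an input to our argument. Theorem \ref{thm:main} follows by iteration in Section \ref{sect:exceptional}. We do not obtain an analogue of Theorem \ref{thm:main} outside type $A$.

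\section{Quantum Hamiltonian reduction}

Let $\KL=\KL^k(\fg)$ be the category of graded $\widehat\fg$-modules of level $k$ on which the nonnegative modes act locally finitely. We use the same notation for reductive $\fg$, with one level for each simple factor and with the center acting semisimply. A {\it vertex algebra in} $\KL$ is a vertex algebra with a homomorphism from $V^k(\fg)$ that makes it an object of $\KL$.

Let $\gn\subset\fg$ be a subalgebra of the nilradical of a Borel subalgebra, with basis $x_i$ and structure constants $C_{ij}^l$. Let $\Lambda(\gn)$ be the $bc$-system with generators $b_i,c^i$. A {\it system of $\gn$-currents} in a vertex algebra $S$ is a linear map $\phi:\gn\to S$ with
$$\phi(x)(z)\,\phi(y)(w)\sim\phi([x,y])(w)(z-w)^{-1}.$$
For $\cM\in\KL$, the zero mode of
$$\cQ=\sum_i(x_i+\phi(x_i))c^i+\cQ^{\rm gh}_\gn,\qquad \cQ^{\rm gh}_\gn=-\frac12\sum_{i,j,l}C_{ij}^l:b_lc^ic^j:,$$
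is a differential on $\cM\otimes S\otimes\Lambda(\gn)$. We denote the cohomology by $H(\gn,S;\cM)$. We write $H(\gn,S)\simeq H(\gn',S')$ if there is an isomorphism, natural in $\cM$, which respects the vertex algebra structure when $\cM$ is a vertex algebra in $\KL$, and respects the module structures on the cohomology of its modules.

Given $\chi\in\gn^*$, let $\omega(x,y)=\chi([x,y])$, and let $\gc$ be the radical of $\omega$. We call $(\gn,\chi)$ a {\it Heisenberg pair} if $[\gn,\gn]\subset\gc$. In this case let $S=\cS(\gn/\gc)$ be the $\beta\gamma$-system with $\Phi_x(z)\Phi_y(w)\sim\omega(x,y)(z-w)^{-1}$. Then $\phi(x)=\chi(x)+\Phi_x$ is a system of currents, and we write $H(\gn,\chi)$ for $H(\gn,S)$.

For an $\fsl_2$-triple $\{e,h,f\}$, grade $\fg$ by the eigenvalues of $\ad h$. The reduction functor of \cite{KRW} is $H_f=H(\fg_{\geq1},(f|\cdot))$, and we denote its complex by $C_f(\cM)$. Let $\ga$ be the centralizer of the triple. We use the following results.

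\begin{enumerate}
\item[(R1)] For $\fg$ simple and $\cM\in\KL$, $H_f(\cM)$ is concentrated in degree zero, so $H_f$ is exact \cite{ArII}. (The statement passes to direct limits, so no finiteness assumption on $\cM$ is needed.)
\item[(R2)] The complex $C_f(V^k(\fg))$ contains an affine vertex algebra of $\ga$ that commutes with the differential. The current of $u\in\ga$ is the sum of $u$, the ghost current of $\ad u$, and the quadratic element $\sigma_u\in\cS(\fg_1)$ that implements $\ad u$ on $\fg_1$. The algebra $\cW^k(\fg,f)=H_f(V^k(\fg))$ is freely generated, $\ga$-equivariantly, by one field of weight $(a+1)/2$ for each summand $V_a$ of $\fg$ \cite{KRW,KWII}.
\item[(R3)] Let $\ch$ denote the trace of $t^{L_0}z$, with $z$ in a maximal torus. If $\cM\in\KL$ is a Weyl module or an admissible module, then by (R1) and the Euler-Poincar\'e formula of \cite{KRW},
$$\frac{\ch H_f(\cM)}{\ch\cW^k(\fg,f)}(t,z)=\frac{\ch\cM}{\ch V^k(\fg)}(t,z\,t^{-h/2}).$$
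\end{enumerate}

\section{Reduction by stages}\label{sect:stages}

Our first lemma removes one generator of $\gn$ together with one $\beta\gamma$-pair.

\begin{lemma}\label{lem:remove}
Suppose that $\gn=\C y\oplus\gm$ with $\gm$ an ideal, and that $S$ is the tensor product of a vertex algebra $S'$ and a $\beta\gamma$-system with $\beta(z)\gamma(w)\sim(z-w)^{-1}$. Suppose also that $\phi(y)=\beta$ and $\phi(\gm)\subset S'\otimes\C[\gamma]$. Let $\phi':\gm\to S'$ be obtained by setting $\gamma=0$. Then $H(\gn,S)\simeq H(\gm,S')$.
\end{lemma}

\begin{proof}
Write $b,c$ for the ghosts of $y$. Let $x_i$ be a basis of $\gm$ and put $\mathbf c=\sum_i x_i\otimes c^i$. Let $Y\in V^k(\fg)\otimes\Lambda(\gm)$ be the sum of $y$ and the ghost current of $\ad y$ on $\gm$. The OPE of $\beta=\phi(y)$ with $\phi(x)$ says that $\partial\phi(x)/\partial\gamma=\phi([y,x])$, so $\phi(x)=\phi'(e^{\gamma\ad y}x)$ for $x\in\gm$. Hence
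$$\cQ=\sum_ix_ic^i+\cQ^{\rm gh}_\gm+\phi'(e^{\gamma\ad y}\mathbf c)+c\,(Y+\beta).$$
The invariant form and the traces $\operatorname{tr}_\gm(\ad x\ad x')$ vanish on $\gn$. Therefore $Y$ has regular OPE with itself and with each of the first two terms of $\cQ$. The derivation $D=(\gamma Y)_{(0)}$ thus kills these two terms, as well as $\gamma$, $Y$, $c$ and $S'$. Moreover
$$D\beta=-Y,\qquad D\mathbf c=-\gamma\ad y(\mathbf c).$$

The operator $D=\sum_j\gamma_{(j)}Y_{(-j-1)}$ is locally nilpotent on $\cM\otimes S\otimes\Lambda(\gn)$. Indeed, its summands commute, and only finitely many are nonzero on a given vector. Each summand contains a nonnegative mode of $\gamma$ or of $Y$, and these modes are locally nilpotent because $\cM\in\KL$ and $y$ is nilpotent. So $e^D$ is an automorphism of $V^k(\fg)\otimes S\otimes\Lambda(\gn)$ that acts compatibly on $\cM\otimes S\otimes\Lambda(\gn)$, and
$$e^D\cQ=\Big(\sum_ix_ic^i+\cQ^{\rm gh}_\gm+\phi'(\mathbf c)\Big)+c\beta.$$
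This identifies the complex with the tensor product of the complex for $(\gm,S')$ and the $\beta\gamma bc$-system with differential $(c\beta)_{(0)}$. The latter is the Koszul complex with $\gamma\mapsto c$, $b\mapsto\beta$, and its cohomology is $\C$.
\end{proof}

\begin{cor}\label{cor:isotropic}
Let $(\gn,\chi)$ be a Heisenberg pair, let $X\subset\gn/\gc$ be isotropic, and let $\gm\subset\gn$ be the preimage of $X^\perp$. Then $H(\gn,\chi)\simeq H(\gm,\chi)$.
\end{cor}

\begin{proof}
By induction we may take $X=\C x$. Choose $y$ with $\omega(y,x)=1$, and apply Lemma \ref{lem:remove} with $\beta=\chi(y)+\Phi_y$ and $\gamma=\Phi_x$.
\end{proof}

The BRST complexes are unbounded in both directions, so comparing a double complex with iterated cohomology needs an argument.

\begin{lemma}\label{lem:double}
Let $\ga$ be reductive, let $f\in\ga$ be nilpotent, and let $K$ be a complex in $\KL(\ga)$ with cohomology only in degree zero. Then the direct sum total complex $C_f(K)$ has cohomology $H_f(H^0(K))$, in degree zero. The isomorphism respects vertex algebra and module structures.
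\end{lemma}

\begin{proof}
Assume first that (R1) holds for $\ga$. We claim that $C_f(K')$ is acyclic for every acyclic complex $K'$ in $\KL(\ga)$. Since $K'$ is the union of its acyclic truncations $\tau_{\leq j}K'$, we may assume that it is bounded above. The filtration of $C_f(K')$ by the degree in $K'$ is then exhaustive and terminates in zero, so its spectral sequence converges. The first page is the complex $H_f(K')$, which is acyclic by (R1). This proves the claim.

By taking cones, we see that $C_f$ preserves quasi-isomorphisms. Apply this to $K\leftarrow\tau_{\leq0}K\to H^0(K)$, noting that both maps respect vertex algebra and module structures. Finally, the complex for a direct sum of Lie algebras is the composite of the complexes for the summands. So (R1) for reductive $\ga$ follows from what we have proved, by induction on the number of simple factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stages}]
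Put $f=f_1+f_2$, $h=h_1+h_2$ and $\chi=(f|\cdot)$. Let $\ga$ be the centralizer of the first triple, and let $\gr=\ga^\perp$ be the sum of the summands $V_a\otimes V_b$ with $a\geq2$. Write $\fg_{i,j}$ for the joint eigenspaces of $\ad h_1$ and $\ad h_2$, and $\ga_j=\ga\cap\fg_{0,j}$. For $0\leq\kappa\leq1$ give $\fg_{i,j}$ the degree $i+\kappa j$, and let $\gr^\kappa_d$ be the part of $\gr$ of degree $d$. Define
$$\gn_\kappa=\ga_{\geq1}\oplus\gr^\kappa_{\geq1},\qquad \gc_\kappa=\ga_{\geq2}\oplus\gr^\kappa_{>1}.$$

{\it Step 1: $H(\gn_\kappa,\chi)$ is independent of $\kappa\in(0,1]$.} Let $\kappa>0$. We have $[\ga,\gr]\subset\gr$, and an element of $\ga$ of degree at least $2$ lies in $\ga_{\geq2}$. Hence $[\gn_\kappa,\gn_\kappa]\subset\gc_\kappa$. Write $\omega=\omega_1+\omega_2$, where $\omega_l=(f_l|[\cdot,\cdot])$. The form $\omega_1$ pairs bidegree $(i,j)$ with $(2-i,-j)$, and $\omega_2$ pairs $(i,j)$ with $(-i,2-j)$. The spaces $\ga$ and $\gr$ are orthogonal for both forms, and $\omega_1$ vanishes on $\ga$. It follows that $\gc_\kappa$ lies in the radical of $\omega$ on $\gn_\kappa$.

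By \eqref{eq:star}, the kernel of $\ad f_1$ on a summand $V_a\otimes V_b$ of $\gr$ has degrees at most
$$1-a+\kappa(b-1)\leq0.$$
Therefore $\omega_1$ is nondegenerate on $\gr^\kappa_1$. For $\kappa<1$ we have $\omega=\omega_1$ on $\gr_1^\kappa$, so $\omega$ is nondegenerate on $\gn_\kappa/\gc_\kappa=\ga_1\oplus\gr_1^\kappa$. For $\kappa=1$, $(\gn_1,\chi)$ is the pair that defines $H_f$. In all cases $(\gn_\kappa,\chi)$ is a Heisenberg pair with radical $\gc_\kappa$.

Split $\gr^\kappa_1=E_+\oplus E_0\oplus E_-$ according to the sign of $j$. Then $\dim E_+=\dim E_-$, since $\omega_1$ puts these spaces in duality. The space $E_-$ is $\omega$-orthogonal to $\ga_1\oplus E_0\oplus E_-$, so this is exactly $E_-^\perp$. Its preimage in $\gn_\kappa$ is $\gn_{\kappa-\epsilon}$ for small $\epsilon>0$. Likewise, if $\kappa<1$, then $E_+$ is isotropic and the preimage of $E_+^\perp$ is $\gn_{\kappa+\epsilon}$. Since $\gn_\kappa$ changes at only finitely many values of $\kappa$, Corollary \ref{cor:isotropic} gives $H(\gn_\kappa,\chi)\simeq H_f$ for all $\kappa\in(0,1]$.

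{\it Step 2: the endpoint $\kappa=0$.} Let $F=\bigoplus_j\fg_{1,j}$, with the form $\omega_1$, and let $S_0=\cS(\ga_1)\otimes\cS(F)$. The algebra $\gn_0=\ga_{\geq1}\ltimes\bigoplus_{i\geq1}\fg_{i,*}$ has currents in $S_0$ given by
$$\phi(u)=\chi(u)+\Phi_u+\sigma_u\quad(u\in\ga_{\geq1}),\qquad \phi(x)=\chi(x)+\Phi_x\quad(x\in\fg_{i,*},\ i\geq1).$$
By (R2), the complex of $(\gn_0,S_0)$ is the total complex $C_{f_2}(C_{f_1}(\cM))$. Each term of $C_{f_1}(\cM)$ lies in $\KL(\ga)$: local finiteness is seen from the untwisted grading, in which $b,c,\Phi$ have weights $1,0,\frac12$. Lemma \ref{lem:double} and (R1) give $H(\gn_0,S_0)\simeq H_{f_2}\circ H_{f_1}$.

Choose dual bases of $\fg_{1,-j}$ and $\fg_{1,j}$ for each $j>0$. We remove the basis vectors $y\in\fg_{1,-j}$ one at a time, in order of decreasing $j$, using Lemma \ref{lem:remove}. Take $\beta=\Phi_y$ and $\gamma=\Phi_x$, where $x$ is dual to $y$. The span of the remaining basis vectors of the Lie algebra is an ideal, because $\ga_{\geq1}$ raises the $h_2$-weight. Each $\sigma_u$ is quadratic of positive $h_2$-weight, and no remaining $\Phi$ has $h_2$-weight greater than $j$, so $\sigma_u$ does not involve $\beta$. The lemma therefore applies at each stage. At the end only $\cS(\fg_{1,0})$ is left of $\cS(F)$, so every $\sigma_u$ has become zero. We have arrived at the Heisenberg pair $(\gn_\epsilon,\chi)$. With Step 1, this proves $H_{f_2}\circ H_{f_1}\simeq H_f$.

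In every complex above, twist the grading by $h/2$, so that $x$, $\Phi_x$ and $b_x$ have weight $1-(i+j)/2$ for $x\in\fg_{i,j}$. The vectors used in Lemma \ref{lem:remove} can be chosen homogeneous for $h$, and then $\gamma Y$ has weight one. For noncritical $k$ it is primary, and the conformal vector of the Koszul factor is exact. So the isomorphism preserves the grading, and also the conformal vector when $k$ is noncritical.

{\it Step 3: necessity.} Suppose that $\gr$ contains $V_a\otimes V_b$ with $b>a$. Filter $\cW^k(\fg,f_1)$ by the $\widehat\ga$-submodules generated by its subspaces of weight at most $d$. By (R2) the subquotients are sums of Weyl modules. One is the vacuum module, and another has a top space containing $V_b$ in weight $(a+1)/2$. By exactness and (R3), $H_{f_2}(\cW^k(\fg,f_1))$ contains a vector of weight $1+(a-b)/2<1$ that is not proportional to the vacuum. By (R2), $\cW^k(\fg,f)$ has no such vector.
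\end{proof}

\begin{cor}\label{cor:typeA}
Let $[a_1\geq\dots\geq a_l]$ be a partition of $n$, and let $M=a_{j+1}+\dots+a_l$. On $\KL^k(\fsl_n)$, for every $k$,
$$H_{[a_1,\dots,a_l]}\simeq H_{[a_{j+1},\dots,a_l]}\circ H_{[a_1,\dots,a_j,1^M]},$$
where the second reduction is taken with respect to the currents of $\fsl_M$.
\end{cor}

\begin{proof}
The only summands of $\fsl_n$ on which both triples act nontrivially are of the form $V_{a_i}\otimes V_{a_{i'}}$ with $i\leq j<i'$.
\end{proof}

\section{$\cW$-algebras of type $A$}\label{sect:typeA}

Let $p,p'\geq r\geq2$ be coprime. The algebra $\cV_r(p,p')$ is the simple principal $\cW$-algebra of $\fsl_r$ at level $-r+p/p'$. It is rational and $C_2$-cofinite \cite{ArII,ArIII}. Regard $\nu\in P_r^{p-r}$ and $\alpha\in P_r^{p'-r}$ as affine weights of levels $p-r$ and $p'-r$. Two simple modules $\bL(\nu,\alpha)$ are isomorphic exactly when their labels differ by a simultaneous rotation of the affine Dynkin diagram. The module $\bL(\nu,0)$ is the principal reduction of the admissible module of highest weight $\nu$. The lowest weight and the character are
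\begin{align}
h(\nu,\alpha)&=\frac{|p'(\nu+\rho)-p(\alpha+\rho)|^2-(p-p')^2|\rho|^2}{2pp'},\label{eq:h}\\
\ch\bL(\nu,\alpha)&=\frac{t^{h(\nu,\alpha)}}{(t;t)_\infty^{r-1}}\sum_{w\in\widehat W}\epsilon(w)\,t^{(\Lambda-w\Lambda|\Lambda')},\label{eq:ch}
\end{align}
where $\Lambda=\widehat\nu+\widehat\rho$, $\Lambda'=\widehat\alpha+\widehat\rho$ and $(x;t)_\infty=\prod_{j\geq0}(1-xt^j)$. See \cite{FKW,ArI,ArIII} for these facts.

Let $\epsilon_1,\dots,\epsilon_r$ be the weights of $\C^r$. By \cite{FKW,C},
\begin{equation}\label{eq:fusion}
\bL(\nu,0)\boxtimes\bL(0,\alpha)\cong\bL(\nu,\alpha),\qquad
\bL(0,\omega_1)\boxtimes\bL(0,\alpha)\cong\bigoplus_{\alpha+\epsilon_a\in P_r^{p'-r}}\bL(0,\alpha+\epsilon_a).
\end{equation}
The second rule also holds with $\omega_{r-1},-\epsilon_a$ in place of $\omega_1,\epsilon_a$, and with the two labels interchanged. The same rules for $\omega_1$ and $\omega_{r-1}$ hold for ordinary modules of admissible affine vertex algebras of type $A$ \cite{C}. Finally, for $p=p'+q$ with $q\geq 1$, the coset theorem of \cite{ACLII} gives
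\begin{equation}\label{eq:gko}
L_{-r+p'/q}(\alpha)\otimes L_1(\omega_j)\cong\bigoplus_{\substack{\nu\in P_r^{p-r}\\ \nu\equiv\alpha+\omega_j\ \mathrm{mod}\ Q_r}}L_{-r+p/q}(\nu)\otimes\bL(\nu,\alpha).
\end{equation}

Characters do not determine simple modules in general. The next two lemmas extract what we need from them.

\begin{lemma}\label{lem:weights}
For fixed $\nu,\alpha$ and a fixed sign, the numbers $h(\nu,\alpha\pm\epsilon_a)$, $1\leq a\leq r$, are distinct modulo $\Z$. The same holds for $h(\nu\pm\epsilon_a,\alpha)$.
\end{lemma}

\begin{proof}
Modulo $\Z$, the difference of two of them is $\pm\frac{p}{p'}(\alpha+\rho|\epsilon_a-\epsilon_b)$, and the integer $|(\alpha+\rho|\epsilon_a-\epsilon_b)|$ lies strictly between $0$ and $p'$. The other case is symmetric.
\end{proof}

\begin{lemma}\label{lem:box}
Let $r\geq3$, $p'\geq r+1$ and $p\geq r+3$. A module with the character of $\bL(0,\omega_1)$ is isomorphic to $\bL(0,\omega_1)$ or $\bL(0,\omega_{r-1})$. A module with the character of $\bL(\omega_1,0)$ is isomorphic to $\bL(\omega_1,0)$ or $\bL(\omega_{r-1},0)$.
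\end{lemma}

\begin{proof}
For a simple module, let $x_i,y_i\geq1$, $i\in\Z/r\Z$, be the Dynkin labels of $\Lambda,\Lambda'$. Call the node $i$ {\it active} if $x_iy_i\geq2$. Let $A\geq1$ be the number of active nodes, $B$ the number of nodes with $x_iy_i=2$, and $E$ the number of edges joining two inactive nodes.

The exponent $(\Lambda-w\Lambda|\Lambda')$ is at least the sum of $x_iy_i$ over the simple reflections $s_i$ that occur in $w$. By the Weyl denominator formula, the subgroup generated by the inactive nodes contributes $(1-t)^{r-A}(1-t^2)^E$ modulo $t^3$ to the sum in \eqref{eq:ch}. The other elements contribute $-Bt^2$. Hence
$$t^{-h(\nu,\alpha)}\ch\bL(\nu,\alpha)\equiv(1-t)^{1-A}(1-t^2)^{1-r+E+B}\pmod{t^3}.$$
For $\bL(0,\omega_1)$ and $\bL(\omega_1,0)$ this equals $1+t+2t^2$. Their lowest weights are
$$\frac{r-1}{2}\Big(\frac{(r+1)p}{rp'}-1\Big)\qquad\text{and}\qquad\frac{r-1}{2}\Big(\frac{(r+1)p'}{rp}-1\Big),$$
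which are distinct and nonzero.

Given a module with one of these two characters, let $X$ be the simple summand containing its lowest weight vector. The coefficient of $t$ gives $A\leq2$ for $X$. If $A=1$ then $X$ is the vacuum module, which has the wrong lowest weight. So $A=2$, and the coefficient of $t^2$ gives $E+B\geq r-2$. We have $B\leq1$, since $\sum_i(x_i+y_i-2)=p+p'-2r>2$. Also $E\leq r-3$, with equality only if the two active nodes are adjacent. Thus they are adjacent and $B=1$.

After a rotation, $X$ is one of $\bL(0,\omega_1)$, $\bL(0,\omega_{r-1})$, $\bL(\omega_1,0)$, $\bL(\omega_{r-1},0)$. The lowest weight selects the asserted pair, and the character shows that $X$ is the whole module.
\end{proof}

\section{A character identity}\label{sect:character}

From now on fix $q\geq2$ and $r\geq1$. For $N\geq1$ let
$$\cY_N=\{\lambda\in\Z^N\mid\lambda_1\geq\dots\geq\lambda_N\geq\lambda_1-r\},\qquad|\lambda|=\sum_i\lambda_i.$$
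Extend $\lambda$ to all $i\in\Z$ by $\lambda_{i+N}=\lambda_i-r$, and define
$$\lambda\T_j=\max\{i\mid\lambda_i\geq j\},\qquad1\leq j\leq r.$$
This is the transposition of Young diagrams on a cylinder. It preserves size, and it commutes with adding or removing a box. We regard $\lambda\T$ as an element of $P_r^N$, and $\lambda$ determines a weight $\bar\lambda\in P_N^r$. For each $d\in\Z$, the map $\lambda\mapsto\lambda\T$ is a bijection from $\{\lambda\in\cY_N\mid|\lambda|=d\}$ onto $P_r^N\cap(d\omega_1+Q_r)$. For $\alpha\in P_r^N\cap Q_r$ we set $\alpha^\dagger=\bar\lambda$, where $|\lambda|=0$ and $\lambda\T=\alpha$.

Assume that $p=N+r$ is coprime to $q$, and let $k=-N+p/q$. Let $L_N$ be the tensor product of $L_k(\fsl_N)$ and a Heisenberg algebra whose generator $J$ has norm $Nr/q$. We view $L_N$ as an affine vertex algebra of $\fgl_N$, with $J$ corresponding to the identity matrix. For $\lambda\in\cY_N$, let $L_N(\lambda)$ be the tensor product of the admissible module $L_k(\bar\lambda)$ and the Fock module on which $J_{(0)}=|\lambda|$. Every $L_k(\fsl_N)$-module in $\KL$ is a direct sum of modules $L_k(\bar\lambda)$ \cite{ArIV}.

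Suppose now that $M=N-q\geq1$. Put $p'=p-q$ and $\sH=H_{[q,1^M]}$. By the level formula of \cite{KWII}, the currents of $\fsl_M$ in $\sH(L_N)$ have level $k+q-1=-M+p'/q$. Write $J=J'+J''$, where $J'$ and $J''$ correspond to the identity matrices of the blocks of sizes $M$ and $q$. The same formula shows that $J'-\frac MNJ$ has norm $Mr/N$. Hence $J'$ and $J''$ are orthogonal, with norms $Mr/q$ and $r$. In particular, the currents of $\fgl_M$ have the same OPEs as those of $L_M$. Let $\pi_d$ be the Fock module of $J''$ with $J''_{(0)}=d$.

\begin{prop}\label{prop:character}
For $\lambda\in\cY_N$ and $z=(z_1,\dots,z_M)$,
$$\ch\sH(L_N(\lambda))(t,z)=\sum_{\mu\in\cY_M}\ch\bL(\lambda\T,\mu\T)\,\ch\pi_{|\lambda|-|\mu|}\,\ch L_M(\mu)(t,z),$$
where $\bL(\lambda\T,\mu\T)$ is a module for $\cV_r(p,p')$.
\end{prop}

\begin{proof}
Let $D_N(t,z)=\prod_{i,j}(tz_i/z_j;t)_\infty$, the reciprocal of the character of the universal affine algebra of $\fgl_N$. Let $\xi_N^\lambda$ be the character of the integrable level $r$ module obtained by putting $q=1$ in the definition of $L_N(\lambda)$. The Kac-Wakimoto formula \cite{KWI} says that
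\begin{equation}\label{eq:kw}
D_N(t,z)\ch L_N(\lambda)(t,z)=D_N(t^q,z)\,\xi_N^\lambda(t^q,z).
\end{equation}
The analogous identity holds for $\fsl_r$.

Put $\zeta_a=t^{a-(q+1)/2}$ for $1\leq a\leq q$. The exponents $q\pm(a-\frac{q+1}2)$ run over $q$ consecutive numbers beginning with $\frac{q+1}2$, so
$$\frac{D_N(t^q,z,\zeta)}{D_M(t^q,z)}=\prod_{j=1}^q(t^j;t)_\infty\prod_{i=1}^M(t^{\frac{q+1}2}z_i;t)_\infty(t^{\frac{q+1}2}z_i^{-1};t)_\infty.$$
By (R2), the right side times $D_M(t,z)$ is the reciprocal of the character of the universal $\cW$-algebra of $\fgl_N$ of type $[q,1^M]$. Therefore (R3) and \eqref{eq:kw} give
\begin{equation}\label{eq:cancel}
D_M(t,z)\ch\sH(L_N(\lambda))(t,z)=D_M(t^q,z)\,\xi_N^\lambda(t^q,z,\zeta).
\end{equation}
In view of \eqref{eq:kw} for $M$, it remains to prove that
\begin{equation}\label{eq:integrable}
\xi_N^\lambda(t^q,z,\zeta)=\sum_\mu\ch\bL(\lambda\T,\mu\T)\,\ch\pi_{|\lambda|-|\mu|}\;\xi_M^\mu(t^q,z).
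\end{equation}

Let $\Theta(t,x)=(-t^{1/2}x;t)_\infty(-t^{1/2}x^{-1};t)_\infty$, and let $\eta_N^\nu(t,w)$ be the character of the integrable $\widehat\fsl_r$-module of level $N$ and highest weight $\nu$, where $w_1\cdots w_r=1$. Level-rank duality for the $bc$-system of rank $Nr$ \cite{F,NT} reads
\begin{equation}\label{eq:levelrank}
\prod_{i=1}^N\prod_{j=1}^r\Theta(t,z_iw_j)=\sum_{\lambda\in\cY_N}\xi_N^\lambda(t,z)\,\eta_N^{\lambda\T}(t,w).
\end{equation}
Replace $t$ by $t^q$, and the $N$ variables by $(vz,v\zeta)$. Since $\prod_a\Theta(t^q,\zeta_ax)=\Theta(t,x)$, comparison with \eqref{eq:levelrank} for $M$ yields
$$\sum_\lambda v^{|\lambda|}\xi_N^\lambda(t^q,z,\zeta)\,\eta_N^{\lambda\T}(t^q,w)=\prod_{j=1}^r\Theta(t,vw_j)\sum_\mu v^{|\mu|}\xi_M^\mu(t^q,z)\,\eta_M^{\mu\T}(t^q,w).$$
Both sides are series in positive powers of $t^{1/2}$ with Laurent polynomial coefficients. By \eqref{eq:levelrank} for $N=1$,
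$$\prod_j\Theta(t,vw_j)=\sum_{d\in\Z}v^d\ch\pi_d\;\eta_1^{\omega_d}(t,w),$$
where the index of $\omega_d$ is read modulo $r$ and $\omega_0=0$.

Multiply both sides by the factor which, by \eqref{eq:kw} for $\fsl_r$, converts $\eta_N^\nu(t^q,w)$ into the admissible character at level $-r+p/q$. The same factor converts $\eta_M^\alpha(t^q,w)$ into the admissible character at level $-r+p'/q$. Now expand the right side by \eqref{eq:gko}. The admissible characters at level $-r+p/q$ are linearly independent over series in $t$ and $z$, and the pair $(|\lambda|,\lambda\T)$ determines $\lambda$. Comparing coefficients gives \eqref{eq:integrable}.
\end{proof}

\section{The structure of hook-type cosets}\label{sect:hook}

We keep the notation of Section \ref{sect:character}, and we show that Proposition \ref{prop:character} is the character of a decomposition of modules.

\begin{lemma}\label{lem:semisimple}
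The currents of $\fgl_M$ generate a copy of $L_M$ in $\sH(L_N)$, and
$$\sH(L_N(\lambda))=\bigoplus_{\mu\in\cY_M}C_{\lambda\mu}\otimes\pi_{|\lambda|-|\mu|}\otimes L_M(\mu),\qquad\ch C_{\lambda\mu}=\ch\bL(\lambda\T,\mu\T).$$
Here $C=C_{00}$ is the commutant of $\pi_0\otimes L_M$, and each $C_{\lambda\mu}$ is a $C$-module.
\end{lemma}

\begin{proof}
The multiplicities of the simple $\widehat\fsl_M$-subquotients of $\sH(L_N)$ are determined by its character. By Proposition \ref{prop:character}, all these subquotients have highest weights in $P_M^r$. For $M\geq2$, the maximal ideal of $V^{-M+p'/q}(\fsl_M)$ is generated by a singular vector of weight $(r+1)\theta\notin P_M^r$ \cite{KWI}, so this vector maps to zero. Thus $\sH(L_N(\lambda))$ is an $L_M$-module. It is completely reducible over $\pi_0\otimes L_M$ by \cite{ArIV}, and Proposition \ref{prop:character} gives the characters of the multiplicity spaces.
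\end{proof}

\begin{lemma}\label{lem:simple}
If $N>jq$, the vertex algebra $\sH^j(L_N)$ obtained by $j$ successive hook-type reductions is simple.
\end{lemma}

\begin{proof}
Write $N=mq+s$ with $1\leq s\leq q$, and let $G=H_{[s]}\circ\sH^{m-j}$. By Corollary \ref{cor:typeA}, $G(\sH^j(L_N))\cong H_{[q^m,s]}(L_N)$. This vertex algebra is simple, because Arakawa and van Ekeren proved that $H_f(L_k(\fsl_N))$ is simple for the exceptional nilpotent $f$ \cite{AvE}. (They use an even good grading. The choice does not matter, as one sees by applying Corollary \ref{cor:isotropic} along the segment joining two good gradings.)

The functor $G$ is exact. It kills none of the modules $L_{N-jq}(\mu)$, by Lemma \ref{lem:semisimple} and because the final principal reduction gives the nonzero modules $\bL(\nu,0)$. If $I\subset\sH^j(L_N)$ is an ideal, then $I$ and the quotient by $I$ are direct sums of such modules, and $G(I)$ is an ideal. So $G$ kills $I$ or the quotient, and one of them is zero.
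\end{proof}

\begin{lemma}\label{lem:coset}
$C\cong\cV_r(p,p')$.
\end{lemma}

\begin{proof}
For $r=1$ this follows from the character. In general, Lemma \ref{lem:simple} identifies $C$ with the commutant of the affine subalgebra in the simple algebra $\cW_k(\fsl_N,f_{[q,1^M]})$. By \cite[Theorem 6.2]{CFLN}, which builds on \cite{CLII}, this commutant contains $\cV_r(p,p')$ as a conformal subalgebra. The two have the same character by Lemma \ref{lem:semisimple}.
\end{proof}

To identify the modules $C_{\lambda\mu}$ we use tensor products. Let $U$ be a finite tensor product of minimal models, admissible affine vertex algebras of type $A$, and Heisenberg algebras. Tensor products of their simple ordinary modules, with real weights for the Heisenberg factors, generate a semisimple rigid vertex tensor category \cite{H,CHY,C,CKLR}. The corresponding category for $U\otimes C$ is its Deligne product with the category of $C$-modules \cite{CKMII}. An extension of $U\otimes C$ that is a direct sum of objects of this category is an associative algebra in its direct limit completion \cite{HKL,CKMI,CMY}. The following lemma is a variant of part of the mirror equivalence of \cite{CKMII}. It does not require $U$ to be the commutant of $C$.

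\begin{lemma}\label{lem:mirror}
Let $B=\bigoplus_iU_i\otimes C_i$ be a simple extension of this kind, where the $U_i$ are simple and pairwise nonisomorphic, $U_0=U$ and $C_0=C$. Let $X\subset C_i$ and $X'\subset C_j$ be simple submodules.
\begin{enumerate}
\item The dual $X^*$ embeds in the $C_l$ with $U_l\cong U_i^*$.
\item Every simple summand $Z$ of $X\boxtimes X'$ embeds in some $C_l$ such that $U_l$ is a summand of $U_i\boxtimes U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=U_i\otimes X$. Since $B$ is simple, the multiplication $B\boxtimes P\to B$ is surjective. So there is a simple $P^\vee\subset B$ such that $P^\vee\boxtimes P\to B$ has a nonzero component in $U\otimes C$. Then $P^\vee\cong U_i^*\otimes X^*$, which proves (1), and this component is an evaluation map.

Let $\iota_i:U\to U_i^*\boxtimes U_i$ be the inclusion of the unit summand. Restricting the multiplication along $\iota_i$ gives a morphism $U\otimes(X^*\boxtimes X)\to B$. Its image lies in $U_0\otimes C_0=U\otimes C$, so it is a nonzero multiple of the evaluation of $X$. The same applies to $P'=U_j\otimes X'$.

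Now consider the multiplication $P'^\vee\boxtimes P^\vee\boxtimes P\boxtimes P'\to B$, restricted along $\iota_j$ with $\iota_i$ nested inside it. Multiplying the two middle factors first, we obtain a nonzero multiple of the evaluation of $X\boxtimes X'$. This is nonzero on $X'^*\boxtimes X^*\boxtimes Z$. By associativity we may instead multiply the last two factors first. Hence the multiplication is nonzero on $(U_i\boxtimes U_j)\otimes Z\subset P\boxtimes P'$, which proves (2).
\end{proof}

\begin{thm}\label{thm:hook}
There is an isomorphism $C\cong\cV_r(p,p')$ such that for all $\lambda\in\cY_N$,
$$\sH(L_N(\lambda))\cong\bigoplus_{\mu\in\cY_M}\bL(\lambda\T,\mu\T)\otimes\pi_{|\lambda|-|\mu|}\otimes L_M(\mu).$$
\end{thm}

\begin{proof}
Since the characters agree, it suffices to show that $C_{\lambda\mu}$ contains $\bL(\lambda\T,\mu\T)$. For $r=1$ there is nothing to prove, and for $r=2$ a simple module is determined by its lowest weight. Assume that $r\geq3$. Write $\square=(1,0,\dots,0)$ and $\square^*=(0,\dots,0,-1)$.

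{\it Step 1: $\lambda=0$.} We apply Lemma \ref{lem:mirror} to $\sH(L_N)$, with $U=\pi_0\otimes L_M$. By Lemma \ref{lem:box}, $C_{0\square}$ is $\bL(0,\omega_1)$ or $\bL(0,\omega_{r-1})$. These are exchanged by the diagram automorphism of $\cV_r(p,p')$, so we may choose the isomorphism of Lemma \ref{lem:coset} so that $C_{0\square}\cong\bL(0,\omega_1)$. Then $C_{0\square^*}\cong\bL(0,\omega_{r-1})$ by Lemma \ref{lem:mirror} (1).

Suppose that $C_{0\mu}\cong\bL(0,\mu\T)$, and let $\mu'\in\cY_M$ be obtained from $\mu$ by adding a box. By \eqref{eq:fusion}, $\bL(0,(\mu')\T)$ is a summand of $C_{0\square}\boxtimes C_{0\mu}$. By Lemma \ref{lem:mirror} (2), it embeds in $C_{0\mu''}$ for some $\mu''$ obtained from $\mu$ by adding a box. All weights of $C_{0\mu''}$ are congruent to $h(0,(\mu'')\T)$ modulo $\Z$, so Lemma \ref{lem:weights} forces $\mu''=\mu'$. Removing a box is handled in the same way, using $\square^*$. Every element of $\cY_M$ is reached from $0$ by such moves, which proves the case $\lambda=0$.

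{\it Step 2: general $\lambda$.} Apply Step 1 with $N+q$ in place of $N$, and write $\bL^+$ for the simple modules of $\cV_r(p+q,p)$. The vertex algebra $B=\sH^2(L_{N+q})$ is simple by Lemma \ref{lem:simple}, and
$$B=\bigoplus_{\lambda,\mu}U_{\lambda\mu}\otimes C_{\lambda\mu},\qquad U_{\lambda\mu}=\bL^+(0,\lambda\T)\otimes\pi_{-|\lambda|}\otimes\pi_{|\lambda|-|\mu|}\otimes L_M(\mu).$$
The $U_{\lambda\mu}$ are pairwise nonisomorphic, so Lemma \ref{lem:mirror} applies with $U=U_{00}$. Since $U_{\lambda0}\boxtimes U_{0\mu}\cong U_{\lambda\mu}$, we obtain
\begin{equation}\label{eq:product}
\text{every simple summand of $C_{\lambda0}\boxtimes C_{0\mu}$ embeds in $C_{\lambda\mu}$.}
\end{equation}

By Lemma \ref{lem:box}, $C_{\square0}$ is $\bL(\omega_1,0)$ or $\bL(\omega_{r-1},0)$. In the second case, \eqref{eq:product} would embed $\bL(\omega_{r-1},\omega_1)$ in $C_{\square\square}$. This is impossible, because
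$$h(\omega_{r-1},\omega_1)-h(\omega_1,\omega_1)=\frac{r-2}{r}\notin\Z.$$
So $C_{\square0}\cong\bL(\omega_1,0)$. By \eqref{eq:fusion} for $\bL^+$, the summands of $U_{\square0}\boxtimes U_{\lambda0}$ are the $U_{\lambda'0}$ with $\lambda'$ obtained by adding a box to $\lambda$, and similarly for $\square^*$. The induction of Step 1 therefore gives $C_{\lambda0}\cong\bL(\lambda\T,0)$ for all $\lambda$. Now \eqref{eq:product} and \eqref{eq:fusion} show that $C_{\lambda\mu}$ contains $\bL(\lambda\T,\mu\T)$.
\end{proof}

\section{The structure of $\Com(\cH,\cW)$}\label{sect:exceptional}

We return to the notation of Theorem \ref{thm:main}. Let $\widetilde\cH$ be the Heisenberg algebra with orthogonal generators $J_1,\dots,J_{m+1}$ of norms $r,\dots,r,sr/q$. For $d\in\Z^{m+1}$, let $\pi_d$ be its Fock module on which the zero mode of $J_i$ acts by $d_i$.

\begin{thm}\label{thm:full}
There is a conformal embedding $\cT\otimes\widetilde\cH\hookrightarrow H_f(L_n)$ such that for every $\lambda^0\in\cY_n$,
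$$H_f(L_n(\lambda^0))\cong\bigoplus_{\lambda^i\in\cY_{n_i},\ 1\leq i\leq m}\Big(\bigotimes_{i=1}^m\bL\big((\lambda^{i-1})\T,(\lambda^i)\T\big)\Big)\otimes\bL(\bar\lambda^m,0)\otimes\pi_d,$$
where $d_i=|\lambda^{i-1}|-|\lambda^i|$ for $i\leq m$ and $d_{m+1}=|\lambda^m|$. The summands are pairwise nonisomorphic.
\end{thm}

\begin{proof}
By Corollary \ref{cor:typeA}, $H_f\simeq H_{[s]}\circ\sH^m$, compatibly with conformal vectors. Apply Theorem \ref{thm:hook} successively for $N=n_0,\dots,n_{m-1}$. Each reduction acts only on the affine factor left by the previous one, and commutes with the other factors. At the end, the principal reduction takes $L_s(\lambda^m)$ to the tensor product of the $\cV_s(p_m,q)$-module $\bL(\bar\lambda^m,0)$ and a Fock module for $J_{m+1}$. For $\lambda^0=0$, the summand with all $\lambda^i=0$ is the subalgebra $\cT\otimes\widetilde\cH$.

For the last claim, note that $d$ determines every $|\lambda^i|$. Suppose that $\bL(\nu,\alpha)\cong\bL(\nu,\alpha')$ in the $i$-th factor, with $\alpha\equiv\alpha'$ modulo $Q_r$. Then a rotation by some $a\in\Z/r\Z$ fixes $\nu$ and takes $\alpha$ to $\alpha'$, so $r$ divides both $an_{i-1}$ and $an_i$. Since $\gcd(n_{i-1},n_i,r)=1$, we get $a=0$. Thus the summand determines $\lambda^1,\dots,\lambda^m$ in turn.
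\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda^0=0$ in Theorem \ref{thm:full}. By \cite{AvE}, $H_f(L_n)$ is the tensor product of $\cW$ and the Heisenberg algebra generated by $J=\sum_iJ_i$, so $\cW$ is the commutant of $J$. The linear combinations of the $J_i$ orthogonal to $J$ span a toral subalgebra of dimension $m$ in the weight one space of $\cW$. By (R2) that space is a quotient of a reductive Lie algebra of rank $m$, so this is a Cartan subalgebra. We may take it to generate $\cH$.

The coset $\cC$ is the sum of the multiplicity spaces with $d=0$, that is, with all $|\lambda^i|=0$. Setting $\alpha_i=(\lambda^i)\T$ gives (1) and (2).

For (3), we find the summands whose $\cT$-factor is the vacuum module. The first $m$ factors are vacuum modules exactly when each $(\lambda^i)\T$ is a constant sequence $(c_i,\dots,c_i)$. In this case $|\lambda^i|=rc_i$, and $\bar\lambda^m=r\omega_b$ with $b\equiv c_m$ modulo $s$. The module $\bL(r\omega_b,0)$ is the vacuum module exactly when $b=0$ or $q=s$, that is, when $s'$ divides $c_m$. Put $c_0=0$ and $a_i=c_i-c_{i-1}$. Then $d=r(-a_1,\dots,-a_m,\sum_ia_i)$, and the square length of this weight is
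$$\frac1r\sum_{i=1}^md_i^2+\frac{q}{sr}d_{m+1}^2=r\sum_ia_i^2+\frac{rq}{s}\Big(\sum_ia_i\Big)^2.$$
Thus $\Com(\cT,\cW)$ is the sum of the Fock modules of $\cH$ indexed by $L$, each occurring once. In the simple vertex algebra $\cW$, we have $Y(u,z)v\neq0$ for all nonzero $u,v$. Hence this commutant is simple, and so it is $V_L$ \cite{LX}. It has the same conformal vector as $\cH$, so it commutes with $\cC$. Since $\cT\subset\cC$, it equals $\Com(\cC,\cW)$.
\end{proof}

For example, let $n=4$, $q=2$ and $p=7$, so that $\cW=\cW_{-1/2}(\fsl_4,f_{[2,2]})$. Then $L=\sqrt6\,\Z$ and
$$\cC\cong\big(\cV_3(7,5)\otimes\cV_2(5,2)\big)\oplus\big(\bL(0,\theta)\otimes\bL(2\omega_1,0)\big).$$
The second summand has lowest weight $\frac{11}5-\frac15=2$. The central charges add up to $1-\frac{26}{35}-\frac{22}5=-\frac{29}7$, which is the central charge of $\cW$.

\begin{remark}\label{rem:degenerate}
When $q$ divides $n$, the last factor in \cite[Conjecture C]{CFLN} is written as $\cV_r(q+r,r)$. It is isomorphic to our $\cV_q(q+r,q)$ \cite{L}.

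Two degenerate cases were excluded from Theorem \ref{thm:main}. If $q=1$, then $\cW=L_r(\fsl_n)$, and the embedding is known from level-rank duality \cite{ACLII}. If $r=0$, the derivation of \eqref{eq:cancel} applies with $\fsl$ in place of $\fgl$, and shows that $\sH(L_{-N+N/q}(\fsl_N))$ has the character of $L_{-M+M/q}(\fsl_M)$. It contains a nonzero quotient of $V^{-M+M/q}(\fsl_M)$, so the two algebras coincide. Corollary \ref{cor:typeA} then gives
$$H_{[q^m,\nu]}\big(L_{-n+n/q}(\fsl_n)\big)\cong H_\nu\big(L_{-s+s/q}(\fsl_s)\big)$$
for every partition $\nu$ of $s$; compare \cite[Conjecture 8.11]{AvEM}. In particular $\cW\cong\cV_s(s,q)$ in this case.
\end{remark}

\begin{thebibliography}{CKMII}

\bibitem[ArI]{ArI} T. Arakawa, \textit{Representation theory of $\cW$-algebras}, Invent. Math. 169 (2007), 219--320.
\bibitem[ArII]{ArII} T. Arakawa, \textit{Associated varieties of modules over Kac-Moody algebras and $C_2$-cofiniteness of $\cW$-algebras}, Int. Math. Res. Not. (2015), 11605--11666.
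\bibitem[ArIII]{ArIII} T. Arakawa, \textit{Rationality of $\cW$-algebras: principal nilpotent cases}, Ann. of Math. 182 (2015), 565--604.
\bibitem[ArIV]{ArIV} T. Arakawa, \textit{Rationality of admissible affine vertex algebras in the category $\mathcal O$}, Duke Math. J. 165 (2016), 67--93.
\bibitem[ACF]{ACF} T. Arakawa, T. Creutzig, B. Feigin, \textit{Urod algebras and translation of $\cW$-algebras}, Forum Math. Sigma 10 (2022), e33.
\bibitem[ACLI]{ACLI} T. Arakawa, T. Creutzig, A. Linshaw, \textit{Cosets of Bershadsky-Polyakov algebras and rational $\cW$-algebras of type $A$}, Selecta Math. 23 (2017), 2369--2395.
\bibitem[ACLII]{ACLII} T. Arakawa, T. Creutzig, A. Linshaw, \textit{$\cW$-algebras as coset vertex algebras}, Invent. Math. 218 (2019), 145--195.
\bibitem[AvE]{AvE} T. Arakawa, J. van Ekeren, \textit{Rationality and fusion rules of exceptional $\cW$-algebras}, J. Eur. Math. Soc. 25 (2023), 2763--2813.
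\bibitem[AvEM]{AvEM} T. Arakawa, J. van Ekeren, A. Moreau, \textit{Singularities of nilpotent Slodowy slices and collapsing levels of $\cW$-algebras}, Forum Math. Sigma 12 (2024).
\bibitem[BN]{BN} D. Butson, S. Nair, \textit{Inverse Hamiltonian reduction for affine $\cW$-algebras in type $A$}, preprint (2025).
\bibitem[C]{C} T. Creutzig, \textit{Fusion categories for affine vertex algebras at admissible levels}, Selecta Math. 25 (2019), arXiv:1807.00415.
\bibitem[CFLN]{CFLN} T. Creutzig, J. Fasquel, A. Linshaw, S. Nakatsuka, \textit{On the structure of $\cW$-algebras in type $A$}, Japan. J. Math. 20 (2025), 1--111.
\bibitem[CHY]{CHY} T. Creutzig, Y.-Z. Huang, J. Yang, \textit{Braided tensor categories of admissible modules for affine Lie algebras}, Comm. Math. Phys. 362 (2018), 827--854.
\bibitem[CKLR]{CKLR} T. Creutzig, S. Kanade, A. Linshaw, D. Ridout, \textit{Schur-Weyl duality for Heisenberg cosets}, Transform. Groups 24 (2019), 301--354.
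\bibitem[CKMI]{CKMI} T. Creutzig, S. Kanade, R. McRae, \textit{Tensor categories for vertex operator superalgebra extensions}, Mem. Amer. Math. Soc. 295 (2024).
\bibitem[CKMII]{CKMII} T. Creutzig, S. Kanade, R. McRae, \textit{Gluing vertex algebras}, Adv. Math. 396 (2022), 108174.
\bibitem[CLI]{CLI} T. Creutzig, A. Linshaw, \textit{Cosets of the $\cW^k(\fsl_4,f_{\rm subreg})$-algebra}, Contemp. Math. 711 (2018), 105--117.
\bibitem[CLII]{CLII} T. Creutzig, A. Linshaw, \textit{Trialities of $\cW$-algebras}, Camb. J. Math. 10 (2022), 69--194.
\bibitem[CMY]{CMY} T. Creutzig, R. McRae, J. Yang, \textit{Direct limit completions of vertex tensor categories}, Commun. Contemp. Math. 24 (2022), 2150033.
\bibitem[FN]{FN} J. Fasquel, S. Nakatsuka, \textit{Quantum Hamiltonian reductions for $\cW$-algebras}, preprint.
\bibitem[FKW]{FKW} E. Frenkel, V. Kac, M. Wakimoto, \textit{Characters and fusion rules for $\cW$-algebras via quantized Drinfeld-Sokolov reduction}, Comm. Math. Phys. 147 (1992), 295--328.
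\bibitem[F]{F} I. Frenkel, \textit{Representations of affine Lie algebras, Hecke modular forms and Korteweg-de Vries type equations}, Lecture Notes in Math. 933 (1982), 71--110.
\bibitem[GJ]{GJ} N. Genra, T. Juillard, \textit{Reduction by stages for affine $\cW$-algebras}, arXiv:2501.04501.
\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch, S. Sahi, \textit{Generalized and degenerate Whittaker models}, Compos. Math. 153 (2017), 223--256.
\bibitem[H]{H} Y.-Z. Huang, \textit{Rigidity and modularity of vertex tensor categories}, Commun. Contemp. Math. 10 (2008), 871--911.
\bibitem[HKL]{HKL} Y.-Z. Huang, A. Kirillov, J. Lepowsky, \textit{Braided tensor categories and extensions of vertex operator algebras}, Comm. Math. Phys. 337 (2015), 1143--1159.
\bibitem[KRW]{KRW} V. Kac, S.-S. Roan, M. Wakimoto, \textit{Quantum reduction for affine superalgebras}, Comm. Math. Phys. 241 (2003), 307--342.
\bibitem[KWI]{KWI} V. Kac, M. Wakimoto, \textit{Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Nat. Acad. Sci. USA 85 (1988), 4956--4960.
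\bibitem[KWII]{KWII} V. Kac, M. Wakimoto, \textit{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004), 400--458.
\bibitem[LX]{LX} H. Li, X. Xu, \textit{A characterization of vertex algebras associated to even lattices}, J. Algebra 173 (1995), 253--270.
\bibitem[L]{L} A. Linshaw, \textit{Universal two-parameter $\cW_\infty$-algebra and vertex algebras of type $\cW(2,3,\dots,N)$}, Compos. Math. 157 (2021), 12--82.
\bibitem[NT]{NT} T. Nakanishi, A. Tsuchiya, \textit{Level-rank duality of WZW models in conformal field theory}, Comm. Math. Phys. 144 (1992), 351--372.

\end{thebibliography}
\end{document}
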